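\documentclass[aps,prl,twocolumn,showpacs]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cP}{{\cal P}}
\begin{document}

\title{Exact Sum Rule and $1/t$ Law for Quantum Poincar\'e Recurrences
in the Disordered Kepler Map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study analytically the survival probability in the quantum Kepler map,
which describes microwave ionization of Rydberg atoms, with an absorption
border and static disorder in the phases. For fully random phases we derive
an exact sum rule, a quantum counterpart of the Sparre Andersen theorem,
valid at any kick strength $k$. We use it to prove that the mean survival
probability of a state started at the border decays with exponent exactly
one and never exceeds $(4k+6\ln t+8)/t$. For the Kepler phases with
arbitrarily weak disorder we prove that, with probability one, every initial
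level decays at least as fast as $1/t$, up to logarithms, while the mean
recurrence time is infinite.
\end{abstract}
\pacs{32.80.Rm, 05.45.Mt, 72.15.Rn}
\maketitle

Microwave ionization of Rydberg atoms has long served as a testing ground
for quantum chaos \cite{Koch} and for the theory of dynamical localization
\cite{IEEE}. Its behavior at long interaction times is still not well
understood. Laboratory experiments gave a survival probability
$P(t)\propto t^{-\alpha}$ with $\alpha\approx0.5$ \cite{Delande}. Casati,
Maspero and Shepelyansky argued that localization and tunneling lead instead
to $\alpha=1$ after the Heisenberg time \cite{QPR}, and Benenti
{\it et al.} observed this decay in simulations of the Kepler map and of the
hydrogen atom \cite{BCMS}. Their explanation takes the weight of a
quasienergy state in the initial packet to be proportional to its ionization
rate. Wimberger, Krug and Buchleitner objected that this is justified only
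for a packet placed at the absorption border, and for other initial states
they found numerically nonuniversal exponents \cite{WKB}. Therefore one would
like to know whether $\alpha=1$ can be derived from the map itself, and
whether a different initial level can give a slower asymptotic decay.

Analytical studies have dealt mainly with disordered wires, where the
reflected intensity plays the role of $-dP/dt$. This intensity decays as
$t^{-2}$ in one dimension \cite{White}. Titov and Beenakker obtained its
crossover from $t^{-3/2}$ to $t^{-2}$ in a multimode waveguide, using a
Fokker-Planck equation valid for weak scattering \cite{TB}. The density of
resonance widths is now known in detail for chains and within the $\sigma$
model \cite{widths}, and rigorous results on resonances exist for the
Anderson chain \cite{Klopp}. For kicked systems, localization has been proved
for weak kicks \cite{Bourgain} and, very recently, at all couplings for a
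nearest-neighbor version of the rotator \cite{ShiWen}. To our knowledge the
decay law has not been proved for the true kick, which has infinite range. In
the present paper we do this at any field strength, for phases containing an
arbitrarily small static disorder.

At fixed quasienergy the Kepler map \cite{IEEE,BCMS} acts on a ladder of
levels $e_n$ separated by one photon. We count the integer $n$ downwards from
the absorption border, so that the levels $n\ge1$ are bound and the levels
$n\le0$ are absorbed. One iteration is given by
\begin{equation}
\overline\psi=T\psi,\qquad T=DS,\qquad S=\exp(-ik\cos\hat\phi).
\label{map}
\end{equation}
Here $k=2.6\,\epsilon\,\omega^{-5/3}>0$ for a field of strength $\epsilon$
and frequency $\omega$, and the matrix $S_{nm}=(-i)^{n-m}J_{n-m}(k)$ is
symmetric. The matrix $D$ is diagonal, with entries $0$ for $n\le0$ and
$\xi_n=\exp[-i(H_n+\Delta_n)]$ for $n\ge1$, where
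$H_n=2\pi/\sqrt{-2\omega N_n}$ is the Kepler phase at photon number $N_n$.
The static shifts $\Delta_n$ are independent random angles, with densities
between $1/(2\pi\Lambda)$ and $\Lambda/(2\pi)$ for some $\Lambda\ge1$. A
Gaussian of arbitrarily small width, taken modulo $2\pi$, is allowed, while
$\Lambda=1$ is the usual random phase model. The form of $H_n$ is never used,
so all results apply also to the quantum Chirikov standard map with such
shifts.

We denote by $P_n(t)=\|T^te_n\|^2$ the survival probability after $t$
iterations, and write $P=P_0$ for a start at the border, as in \cite{QPR}.
The sum $\cP(t)=\sum_{j\le0}P_j(t)$, $t\ge1$, includes all the ways of
entering the bound region. Thus $\cP(t)/\cP(1)$ is the distribution of
Poincar\'e recurrences to the absorbing region. Angular brackets denote the
disorder average, and $C,c$ are positive constants which depend only on $k$
and $\Lambda$ and may change from line to line.

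Our results are the following. For random phases ($\Lambda=1$) and every
$k>0$,
\begin{gather}
\av{P(t)}\le\min\Big\{\frac{1.6}{\sqrt t},\ \frac{4k+6\ln t+8}{t}\Big\},
\quad t\ge1,
\label{upper}\\
\av{P_n(t)}\ge\av{P(t)}\ge\frac{c}{t\ln^9t},\quad t\ge2,\ n\ge0 .
\label{lower}
\end{gather}
Hence $\ln\av{P(t)}/\ln t\to-1$. For any $\Lambda$ we have
$\av{\cP(t)}\le C\ln^2t/t$ for $t\ge2$ and, with probability one,
\begin{gather}
P_n(t)=O\big(t^{-1}\ln^{16n+4}t\big)\quad\text{for every }n\ge0,
\label{deep}\\
\cP(t)=O\big(t^{-1}\ln^4t\big),\qquad \sum_{t\ge1}\cP(t)=\infty .
\label{rec}
\end{gather}
Thus in almost every realization the moments of the recurrence time are finite
precisely for orders smaller than one.

In order to derive these results we introduce $z=re^{i\theta}$, $0<r<1$,
$s=r^2$, $a=1-s$, and the symmetric matrix
\begin{equation}
K=\sum_{t\ge0}z^tST^t=(S^{-1}-zD)^{-1},\qquad \|K\|\le2/a .
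\end{equation}
From now on the brackets include the average over $\theta$, and
$\av{\cdot}_\theta$ is the average over $\theta$ alone. By Parseval's
identity, $\av{\|Ke_n\|^2}_\theta=\sum_ts^tP_n(t)$. We say that a level is
{\it off} when its entry in $D$ is zero and {\it on} when it is a phase. Two
choices of $D$ are related by
\begin{equation}
K'-K=zK(D'-D)K'=zK'(D'-D)K .
\label{res}
\end{equation}
In particular, switching on a single level $j$ with phase $\xi$ gives
\begin{equation}
K'-K=\frac{z\xi}{1-\xi zK_{jj}}\,Ke_j\,e_j^{T}K .
\label{one}
\end{equation}
Since $K$ is analytic in each entry of $D$, averaging it over a uniform phase
is the same as switching that level off, a mechanism familiar from the Lloyd
model \cite{Lloyd}.

Let $Q$ project on $n\le0$. For $j\le0$ the wave
$(1-zT)^{-1}e_j=e_j+zDKe_j$ has the same norm as $Ke_j$. It follows that
$\|Ke_j\|\ge1$ and that
\begin{equation}
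X_j+s\|QKe_j\|^2=1,\qquad X_j=a\|Ke_j\|^2 .
\label{flux}
\end{equation}
This balance remains true for any set of off levels containing $j$, if $Q$
projects on that set. For $j=0$ we write $X=X_0$,
$\psi=(1-zT)^{-1}e_0$, $y=zQKe_0$, $R=y_0$ and $w=\sum_{j<0}|y_j|^2$, so that
$X+|R|^2+w=1$. The squared modulus $p_j(\tau)$ of the coefficient of
$z^\tau$ in $y_j$ is the probability of leaving through level $j$ at time
$\tau$. Generating functions of this kind are standard in the theory of
quantum recurrence \cite{GVWW}.

We first consider random phases. The basic observation is that switching on
the level $0$ reproduces the original ensemble, shifted by one level. Let
$\sigma_m=a\av{\|Ke_m\|^2}$. The factor $\xi/(1-\xi R)$ has zero mean and
mean square $1/(1-|R|^2)$. Therefore Eq.~(\ref{one}) gives
\begin{equation}
\sigma_{m+1}-\sigma_m=s\,\Big\langle\frac{|K_{0m}|^2X}{1-|R|^2}\Big\rangle .
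\end{equation}
A packet started far outside is absorbed at the first step, and one started
far inside survives for any fixed time. Hence $\sigma_m\to a$ as
$m\to-\infty$ and $\sigma_m\to1$ as $m\to+\infty$. We sum over $m$ and use
the symmetry of $K$, which gives $\sum_m|K_{0m}|^2=X/a$. The result is the
sum rule
\begin{equation}
\Big\langle\frac{X^2}{1-|R|^2}\Big\rangle=1-s ,
\label{sum}
\end{equation}
exact for all $k$ and all $0<s<1$.

The meaning of Eq.~(\ref{sum}) is seen from
$\av X=a\sum_ts^t\av{P(t)}$. For a classical walk with independent jumps
$k\sin\phi$, the Sparre Andersen theorem \cite{SA} states that
$\sum_ts^tP_{\rm cl}(t)=(1-s)^{-1/2}$. This is $X_{\rm cl}^2=1-s$, and it
gives $P_{\rm cl}\approx(\pi t)^{-1/2}$. In the quantum case
Eq.~(\ref{sum}) yields $\av X\le\sqrt a$, so the generating function never
exceeds the classical one. Since $P$ is nonincreasing,
$\av{P(t)}(1-s^{t+1})\le\sqrt a$, and the choice $a=1/(t+1)$ proves the
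first bound in (\ref{upper}).

The second bound uses the fact that (\ref{sum}) controls the second moment of
$X$. By (\ref{sum}), the change (\ref{one}) produced by switching on the
level $0$ has mean square Hilbert-Schmidt (HS) norm $s/a$. By translation,
the same holds when a level $j<0$ is switched on with all levels $n>j$
already on. Averaging this last change over the phases of the levels
$j+1,\dots,0$ switches them off, and cannot increase the mean square norm.
What remains is (\ref{one}) for the original $K$, whose mean square norm is
at least $s\av{X_j^2}/a^2$. Thus $\av{X_j^2}\le a$ for every $j\le0$.
Moreover $dy/dz=QK\psi$, so that
\begin{equation}
|dy_j/dz|\le\|Ke_j\|\,\|\psi\|=\sqrt{X_jX}/a .
\label{der}
\end{equation}
Parseval's identity and the Schwarz inequality then give
\begin{equation}
\sum_{\tau\ge1}\tau^2s^{\tau-1}\av{p_j(\tau)}\le1/a .
\end{equation}
We multiply by $a$ and integrate over $0<a<b$, with $b=2/(t+1)$. The weight
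of $\av{p_j(\tau)}$ becomes
$\frac{\tau}{\tau+1}[1-(1-b)^\tau(1+\tau b)]$, which for $\tau>t$ is at
least $\frac{t+1}{t+2}(1-3e^{-2})$. In this way we obtain, for each exit
level and independently of $k$,
\begin{equation}
\sum_{\tau>t}\av{p_j(\tau)}\le3.37/t .
\label{channel}
\end{equation}

It remains to count the exit levels. Let
$W=\lceil1.18k+1.5\ln t+0.5\rceil$. Since $|J_l(k)|\le e^{k\sinh1-l}$, the
probability of leaving through the levels $j\le-W$ in one step is at most
$(\sum_{l\ge W}|J_l|)^2\le t^{-3}$. These levels therefore carry at most
$1/t$ up to time $t^2$, and the mean probability left at that time is at most
$1.6/t$. Adding (\ref{channel}) for the other $W$ levels we get
$\av{P(t)}\le(3.37W+2.6)/t$, which completes the proof of (\ref{upper}).

We now allow any $\Lambda$ and take $a\le1/2$. Let $f_m=\|QKe_m\|$, so that
$\av{f_m^2}_\theta=\sum_ts^t[P_m(t)-P_m(t+1)]\le1$. By the symmetry of $K$,
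\begin{equation}
\sum_{t\ge1}s^{t-1}\cP(t)=\sum_{m\ge1}\av{f_m^2}_\theta .
\label{kac}
\end{equation}
We will show that only a thin layer contributes to this sum:
\begin{equation}
\sum_{m>M}\av{f_m^2}\le Ca\quad\text{for}\quad M=\lceil C\ln^2(1/a)\rceil .
\label{loc}
\end{equation}
The mean of (\ref{kac}) is then at most $C\ln^2(1/a)$, and $a=1/t$ gives
$\av{\cP(t)}\le C\ln^2t/t$. The proof of (\ref{loc}) combines fractional
moments \cite{AM,HJS} with rare barriers, an idea used for long-range
Hamiltonians in \cite{JM,JS}. Here the barriers are supplied by the quantum
antiresonance \cite{Dana}, which exists for every $k$.

We recall that the mean of $|K_{uv}|^{1/2}$ over two phases $\xi_u,\xi_v$
with bounded densities is bounded, uniformly in $a$ and in the other entries
of $D$ \cite{HJS}. Indeed, for $e$ in the span of $e_u,e_v$, the function
$G=(e,(1-zT)^{-1}e)$ has positive real part, so that
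$|G|^{1/2}\le\sqrt2\,{\rm Re}\,G^{1/2}$. The mean of $G^{1/2}$ over uniform
phases is its value $\|e\|$ at $\xi_u=\xi_v=0$. The claim follows by
polarization, since $(1-zT)^{-1}=1+zDK$.

Fix $z$ and divide the unit circle into 12 equal arcs, two of them centered
at $\pm i$. Once we specify the arc containing each $e^{i\theta}\xi_n$, the
phases remain independent, with densities at most $12\Lambda^2$ times the
uniform one. We call a block $B$ of $L$ consecutive levels a {\it wall} if
$e^{i\theta}\xi_n$ lies in the arc centered at $i(-1)^n$ for all $n\in B$.
Let $K^B$ be the matrix $K$ with only $B$ on. The operator
$V=(-1)^{\hat n}S$ is Hermitian, because $(-1)^{\hat n}$ reverses the sign of
$\cos\hat\phi$. Hence its restriction $V_B$ to $B$ satisfies
$\|(1-irV_B)^{-1}\|\le1$. On a wall the restriction of $zDS$ differs from
$irV_B$ by less than $1/3$ in norm. Following \cite{CT}, we conjugate by
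$e^{\pm\gamma\hat n}$, with $\gamma(k)>0$ so small that $S$ changes by less
than $1/3$. The conjugated inverse of $1-zDS$ on $B$ then has norm at most
$3$. Since $K^B=S+S(1-zDS)_B^{-1}zDS$, we find, for any $L$ and all $u,v$,
\begin{equation}
|K^B_{uv}|\le7e^{-\gamma|u-v|} .
\label{wall}
\end{equation}

Among the first $M$ levels we mark $\lfloor M/(g+L)\rfloor$ blocks of length
$L$, separated from each other and from the border by $g$ levels. Let $\nu$
of them be walls, with last levels $n_1<\dots<n_\nu$, and put $n_0=0$. Let
$K^{(i)}$ have only the levels $1,\dots,n_i$ on, and define
\[
f^{(i)}_v=\|QK^{(i)}e_v\|,\qquad A_i=\sum_{v>n_i}\big(f^{(i)}_v\big)^{1/2}.
\]
The quantity $A_0$ is a finite constant. If $B$ is the wall number $i+1$,
Eq.~(\ref{res}) gives
\begin{align}
f^{(i+1)}_v&\le\|QK^Be_v\|+\sum_{1\le u<\min B}f^{(i+1)}_u|K^B_{uv}|,
\label{s1}\\
f^{(i+1)}_u&\le f^{(i)}_u+\sum_{n_i<m\le n_{i+1}}f^{(i)}_m|K^{(i+1)}_{mu}| .
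\label{s2}
\end{align}
We take square roots term by term in (\ref{s1}) and sum over $v>n_{i+1}$. By
(\ref{wall}) and $f\le2/a$, the first term and the terms with $u\le n_i$
contribute at most $Ca^{-1/2}e^{-\gamma g/2}$. For $n_i<u<\min B$ we use
(\ref{s2}). There $f^{(i)}$ does not depend on $\xi_m$ or $\xi_u$, so the
mean of $(f_u^{(i+1)})^{1/2}$ is at most $C\av{A_i}$. Therefore, at fixed $z$
and fixed arcs,
\begin{equation}
\av{A_{i+1}}\le Ce^{-\gamma L/2}\av{A_i}+Ca^{-1/2}e^{-\gamma g/2},
\end{equation}
with $C$ independent of $L$ and $g$. We fix $L$ so that the first factor is
below $1/2$, and take $g=\lceil(11/\gamma)\ln(1/a)\rceil$. This gives
$\av{A_\nu}\le C(2^{-\nu}+a^5)$. The marked blocks are walls independently,
each with probability at least $(12\Lambda)^{-L}$. Hence
$\av{2^{-\nu}}\le a^5$ when the constant in $M$ is large enough.

To return to the full system, let $F^2=\sum_{v>n_\nu}(f_v^{(\nu)})^2$. We
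have $F\le A_\nu^2$, and also $F\le C/a$ because $QS(1-Q)$ has finite HS
norm. A last use of (\ref{res}) gives
$\sum_{m>M}f_m^2\le(3F/a)^2\le Ca^{-4}A_\nu$, which proves (\ref{loc}).

For the remaining statements we have to show that $w$ is rarely small, so
that a single level seldom acts as a perfect mirror. We claim that
\begin{equation}
\av{w^{-1/2}}_\theta\le C
\label{small}
\end{equation}
for all values of the phases, even if some bound levels are off. The wave
$\psi$ has $\psi_n=0$ for $n<0$, $\psi_0=1$, and
$\av{|\psi_n|^2}_\theta\le\av{f_n^2}_\theta\le1$ for $n\ge1$. On the function
$\psi(\lambda)=\sum_n\psi_n\lambda^n$, $|\lambda|=1$, the kick acts as
multiplication by $e^{\beta(\lambda+1/\lambda)}$, with $\beta=-ik/2$. The
negative powers of this product have norm $\sqrt w/r$. Multiplication by
$e^{-\beta\lambda}$ cannot create negative powers from nonnegative ones.
Therefore the negative powers of $e^{\beta/\lambda}\psi(\lambda)$ have norm at
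most $C\sqrt w$. The coefficient of $\lambda^{-j}$, $j\ge1$, is
\[
\sum_{n\ge0}\frac{\psi_n\beta^{n+j}}{(n+j)!}
=\frac{\beta^j}{(j-1)!}\int_0^1(1-x)^{j-1}\chi(x)\,dx ,
\]
where $\chi(x)=\sum_n\psi_n(\beta x)^n/n!$.

Now let $h(x)=\sum_{l<d}(2l+1){\cal L}_l(1-2x)$, where ${\cal L}_l$ are the
Legendre polynomials. It satisfies $\int_0^1hx^ndx=\delta_{n0}$ for $n<d$,
and $|h|\le d^2$. The moduli of its coefficients in powers of $1-x$ add up to
at most $d^26^d$. Evaluating $\int_0^1h\chi\,dx$ once through the moments
above and once through the series of $\chi$, we obtain
\begin{equation}
1\le C^dd!\,\sqrt w+d^2\sum_{n\ge d}|\psi_n|\frac{(k/2)^n}{n!} .
\end{equation}
The last term has root mean square at most $C^d/d!$. For small $\delta$ we
choose the largest $d$ with $2C^dd!\sqrt\delta\le1$. By Chebyshev's
inequality the fraction of angles $\theta$ with $w<\delta$ is at most
$4(C^d/d!)^2$. By the choice of $d$ this is at most $C_1^d\delta$ for a
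constant $C_1$. Since $d!\le\delta^{-1/2}$, the fraction is at most
$C\delta^{2/3}$, and (\ref{small}) follows.

We need a version of this bound weighted by the intensity of the wave, which
is large at resonances. Fix $m\ge1$, mark with a hat the quantities computed
with level $m$ off, and put $\hat R=z\hat K_{mm}$. By (\ref{one}) and the
balance (\ref{flux}) for the source $m$,
\[
|K_{m0}|^2=\frac{|\hat K_{m0}|^2}{|1-\xi_m\hat R|^2}
\le2\,\frac{1-|\hat R|^2}{|1-\xi_m\hat R|^2} .
\]
The last fraction is the Jacobian of the circle map
$\xi_m\to\zeta=(\xi_m-\hat R^*)/(1-\xi_m\hat R)$. Since
$\xi_m/(1-\xi_m\hat R)=(\zeta+\hat R^*)/(1-|\hat R|^2)$, the vector
$(y_j)_{j<0}$ equals $(\hat y_j)_{j<0}+(\zeta+\hat R^*)q$, with $q$
independent of $\zeta$. If $w<\delta\le\hat w/4$ for some $\zeta$, then
$\|q\|\ge\sqrt{\hat w}/4$, and any two such $\zeta$ are closer than
$8\sqrt{\delta/\hat w}$. They therefore fill at most a fraction
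$4\sqrt{\delta/\hat w}$ of the circle, a bound which is trivial for
$\delta>\hat w/4$.

Together with (\ref{small}) for $\hat w$, this gives
$\av{|K_{m0}|^2{\bf 1}_{w<\delta}}\le C\sqrt\delta$, where ${\bf 1}$ is the
indicator function. We use this for $1\le m\le M$ and (\ref{loc}) for $m>M$.
For $m\le0$ we use $\|QKe_0\|^2\le2$ and (\ref{small}). The result is
\begin{equation}
\av{\|Ke_0\|^2\,{\bf 1}_{w<\delta}}\le C\big[\sqrt\delta\,\ln^2(1/a)+a\big].
\label{key}
\end{equation}

The lower bound (\ref{lower}) now follows from the sum rule. Since
$1-|R|^2=X+w$, the ratio in (\ref{sum}) is at most $X^2/\delta$ when
$w\ge\delta$, and at most $X=a\|Ke_0\|^2$ otherwise. For small $a$ and
$\delta=c\ln^{-4}(1/a)$, the second case contributes less than $a/2$ by
(\ref{key}). Hence $\av{X^2}\ge ca/\ln^4(1/a)$.

On the other hand, by (\ref{upper}) the probabilities
$p(\tau)=\sum_jp_j(\tau)$ almost surely add up to one. Since $\|y\|\le1$, the
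boundary values $y(e^{i\theta})$ then have norm one for almost all $\theta$.
It follows that $X=1-\|y(z)\|^2\le2\|y(e^{i\theta})-y(z)\|$. By Parseval's
identity and $1-r^\tau\le\min(1,a\tau)$,
\begin{equation}
\av{X^2}\le4\av{P(t)}+4a^2\sum_{\tau<t}(2\tau+1)\av{P(\tau)} .
\end{equation}
According to (\ref{upper}) the last term is at most $Ca^2t\ln t$. For
$a=c/(t\ln^5t)$, with $c$ small and $t$ large, it is less than half of the
lower bound on $\av{X^2}$. This gives $\av{P(t)}\ge c/(t\ln^9t)$ for large
$t$, and by monotonicity for all $t\ge2$. Finally, averaging $T^te_n$ over
$\xi_1,\dots,\xi_n$ moves the border to the level $n$, and convexity gives
$\av{P_n(t)}\ge\av{P(t)}$.

In order to treat an initial level inside the bound region, for any
$\Lambda$, we move the border outwards one level at a time. The only danger
is a small denominator in (\ref{one}) at some quasienergy $\theta$. Let $\xi$
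be the phase of the level to be switched on, which is independent of $R$, and
suppose that $\min_\theta|1-\xi R|<\delta\le1$. Then either
$|1-\xi R|<2\delta$ for all $\theta$, or the curve $R(\theta)$ covers a length
at least $\delta$ inside this region. In both cases
\[
\big\langle(1+2\pi|\partial_\theta R|/\delta)\,
{\bf 1}_{|1-\xi R|<2\delta}\big\rangle_\theta\ge1 .
\]
The mean of the indicator over $\xi$ is at most $C\delta$, and it vanishes
unless $w<4\delta$. Also $|\partial_\theta R|\le\|Ke_0\|^2$ by (\ref{der}),
and $\|Ke_0\|\ge1$. Therefore (\ref{key}) gives
\begin{equation}
{\rm Prob}\big\{\min_\theta|1-\xi R|<\delta\big\}
\le C\big[\sqrt\delta\,\ln^2(1/a)+a\big].
\label{den}
\end{equation}

We take $a=2^{-l}$ and $\delta=l^{-8}$, so that these probabilities are
summable over $l$. By Markov's inequality and (\ref{loc}), so are the
probabilities that $\av{\|Ke_0\|^2}_\theta$ or the sum (\ref{kac}) exceeds
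$l^4$. Our assumptions on the phases are unchanged by a shift of the border.
Thus, by the Borel-Cantelli lemma, almost surely none of these events occurs
for large $l$ at any of the borders $i=0,\dots,n$.

Let $K^{[i]}$ have the levels $\le i$ off and all the others on, and let
$Q_i$ project on the off levels. Equation (\ref{one}) reads
\[
K^{[i-1]}e_n=K^{[i]}e_n+\mu_iK^{[i]}e_i,\qquad|\mu_i|\le\eta_i/\delta ,
\]
for $1\le i\le n$, where $\eta_i=r\|Q_iK^{[i]}e_n\|$. The balance
(\ref{flux}) gives $\eta_n\le1$ and
$\eta_{i-1}\le\eta_i+|\mu_i|\le2\eta_i/\delta$. Hence
$|\mu_i|\le(2/\delta)^n$, and for all $\theta$
\begin{equation}
\|Ke_n\|\le2\,(2/\delta)^n\sum_{i=1}^n\|K^{[i]}e_i\| .
\end{equation}
Therefore $\sum_ts^tP_n(t)=O(l^{16n+4})$. Since $P_n$ is nonincreasing, this
proves (\ref{deep}), first at $t=2^l$ and then for all $t$. In the same way
the bound $l^4$ on (\ref{kac}) gives the first part of (\ref{rec}). For
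$s\to1$, Eq.~(\ref{kac}) becomes
$\sum_t\cP(t)=\sum_{m\ge1}[1-P_m(\infty)]$, a form of the quantum Kac lemma
\cite{GVWW}. By (\ref{deep}) every term on the right equals one, so the sum
diverges. This completes the proofs.

Notice that (\ref{upper}) also restricts the amplitude of the tail. In
Ref.~\cite{QPR} this amplitude was estimated to be of the order of the
diffusion rate, which is $k^2/2$ for random phases. For large $k$ this is
excluded as long as $\ln t\ll k^2$, although the bound does not conflict with
the data of \cite{QPR}, taken at $k\le10$. The same bound forces $\av{P(t)}$
below the classical decay after a time of order $k^2$, the usual localization
time.

The following heuristic estimate, which was not used above, indicates that
the linear growth with $k$ is the true one. In the diffusive regime $X$
hardly fluctuates and $R$ is small, so (\ref{sum}) gives the classical value
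$X\approx\sqrt a$. In the localized regime $X$ is concentrated on isolated
resonances. A resonance of width $\Gamma$, with partial width $\rho\Gamma$ at
$n=0$, contributes $2a^2\rho^2\Gamma^2/(\Gamma+a)^3$ to $\av{X^2}$. For
localization length $\ell$ their number is $(\ell/2)\,d\Gamma/\Gamma$. The
sum rule then reads $\ell\av{\rho^2}\approx2$, while
$\av{P(t)}\approx\ell\av\rho/(2t)$. Since about $k$ levels share the outgoing
flux, $\rho\sim1/k$. We recover the known relation $\ell\sim k^2$
\cite{IEEE} and find $\av{P(t)}\sim k/t$.

The disorder is essential to our proofs, which do not cover the map with
$\Delta_n=0$ or the three-dimensional atom. The ladder is infinite and time is
counted in iterations of the map; a finite ladder would eventually give an
exponential decay. For weak disorder the constants are large and do not
locate the onset of the tail. We do not expect the powers of $\ln t$ to be
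optimal, and for a single initial level in a single realization we have
proved only the upper bound (\ref{deep}).

In summary, the random phase Kepler map obeys the exact sum rule (\ref{sum}),
which does not involve the field strength. The decay exponent of the mean
survival probability at the border is $\alpha=1$, with an amplitude growing at
most linearly in $k$. With arbitrarily weak disorder added to the Kepler
phases, the exponent of Poincar\'e recurrences is also one, in the sense of
(\ref{rec}), and no initial level decays with a smaller exponent. Within this
model, therefore, a value such as $\alpha\approx0.5$ can only describe a
transient.

\end{document}
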